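\documentclass[10pt,journal,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\title{The Sphere Packing Bound For Memoryless Channels\\ via a Hybrid Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nakibo\u{g}lu's two sphere packing bounds (SPBs) with polynomial prefactors
---one for possibly non-stationary memoryless channels with additive cost
constraints, the other for stationary memoryless channels with convex
composition constraints--- are obtained from a single short argument.
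A tilted output distribution under which the decoder mostly fails is turned
into the true output distribution one coordinate at a time, and each step is
bounded by H\"older's inequality. Neither the Berry--Esseen theorem nor the
theory of the Augustin center is used. The hypotheses on the rate and on the
cost constraint are weakened along the way.
\end{abstract}
\tableofcontents

\section{Introduction}
The classical proofs of the sphere packing bound (SPB) \cite{sgb,haroutunian}
begin by passing to a subcode whose codewords share one composition. That step
needs a stationary channel with a finite input set. Augustin
\cite{augustin69,augustin78} found a way around it, and Nakibo\u{g}lu developed
Augustin's method first for product channels \cite{product} and then for
constrained memoryless channels \cite{source}. The main results of the latter
article, \cite[Thms.~1 and 2]{source}, are SPBs with polynomial prefactors that
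allow arbitrary alphabets and list decoding. The first covers convex composition
constraints. The second covers unbounded additive costs on non-stationary channels.

Their proofs draw on two companion articles \cite{product,center}. They use the
Berry--Esseen theorem with moment bounds for tilted log-likelihood ratios, the
existence of the Augustin center and its continuity in the order, and the
Augustin--Legendre duality. They then average the centers over the order,
expurgate the code, and compare an averaged sphere packing exponent (SPE) with
the true one. A shorter derivation with sharper prefactors is given in
\cite{refined}, also through the Berry--Esseen theorem, but only for constant
composition codes and for special families of channels. The derivations in
\cite{altug,cheng,abin} work with the composition of the code as well. We are not
aware of another proof of the two theorems in their full generality.

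Theorems \ref{thm:convex} and \ref{thm:cost} of \S\ref{sec:spb} imply
\cite[Thms.~1 and 2]{source}, and their proofs use none of the tools listed
above. They need only H\"older's and Minkowski's inequalities and the separation
of convex sets in $\mathbb{R}^M$. The idea is as follows. Tilt the output
distribution of each codeword toward a reference measure. At an order whose
capacity is below the rate, the decoder mostly fails under the tilted measures.
At order one the tilted measures are the true ones, and the decoder of a good
code mostly succeeds. We pass from the former to the latter in polynomially many
steps, each changing one coordinate. H\"older's inequality bounds the gain in
success probability at each step by a power of $P_e e^{E_{sp}}$ times a
polynomial. The gains add up to a constant, so $P_e e^{E_{sp}}$ is at least an
inverse polynomial.

Several ingredients are borrowed. Tilting toward a reference measure goes back
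to \cite{sgb}. Letting that measure vary with the order, with no reference to
compositions, is Augustin's idea. Mixing in an order $1/2$ reference with weight
$1/(n+1)$ is taken from \cite{source}. For a single order, Lemma \ref{lem:holder}
is the usual H\"older bound behind R\'enyi divergence converses; see \cite{pv}.
Replacing one coordinate at a time is Lindeberg's device \cite{lindeberg}, also
known as the hybrid argument, and the resampling of a coordinate is as in the
Efron--Stein inequality \cite{efron}. The order of the replacements comes from
the cycle lemma \cite{dvoretzky,spitzer}. To our knowledge, their combination in
Lemma \ref{lem:hybrid} and its use for the SPB are new.

One point deserves attention. As shown in \cite[Appendix A]{source}, Blahut's
approach \cite{blahut} of testing every codeword against one product measure
does not yield the SPE in general. We use polynomially many product measures,
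all chosen independently of the message.

The remainder of this section fixes the notation and the model.
In \S\ref{sec:prelim} we define the information measures and give three
auxiliary lemmas. In \S\ref{sec:spb} we state and prove the SPBs.
An example is given in \S\ref{sec:example} and a short discussion in
\S\ref{sec:discussion}.

\subsection{Notational Conventions}
We write $\cP(\cX)$ for the set of finitely supported probability mass functions
on a set $\cX$, $\cE^c$ for the complement of an event $\cE$, and $a\wedge b$ for
$\min\{a,b\}$. Inequalities between vectors hold entrywise, and $0^0=1$.
Each argument involves finitely many measures on a given space. We identify them
with their densities with respect to a common dominating measure, which is usually
omitted from the integrals. The factors of a product measure $q$ are
$q_1,\dots,q_n$.

\subsection{Channel Model}
A \emph{channel} $W$ assigns to each element $x$ of an arbitrary input set $\cX$
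a probability measure $W(x)$ on an arbitrary measurable space $\cY$. The
\emph{product channel} of $W_1,\dots,W_n$ is
$W_{[1,n]}(x_1^n)=\bigotimes_{t=1}^n W_t(x_t)$. It is \emph{stationary} if all
$W_t$ equal one channel $W$. In that case $\Upsilon(x_1^n)\in\cP(\cX)$ denotes the
\emph{composition}, i.e.\ the empirical distribution, of $x_1^n$.
A \emph{cost function} for $W_t$ is a map $\rho_t:\cX_t\to\mathbb{R}_{\geq0}^d$,
possibly unbounded. The cost of $x_1^n$ is
$\rho_{[1,n]}(x_1^n)=\sum_t\rho_t(x_t)$.

\subsection{Codes With List Decoding}
An $(M,L)$ \emph{code} on $W_{[1,n]}$ consists of an encoder
$\Psi=(\Psi_1,\dots,\Psi_n)$, which maps each message $m\in\{1,\dots,M\}$ to an
input word, and a measurable decoder, which maps each output to a list of at most
$L$ messages. Let $\cE_m$ be the event that $m$ is on the list, and let
\[
w^m_t=W_t(\Psi_t(m)),\qquad w^m=\bigotimes\nolimits_t w^m_t,\qquad
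R=\ln\tfrac{M}{L},\qquad P_e=\tfrac1M\sum\nolimits_m w^m(\cE_m^c).
\]
Every probability measure $u$ on the output space satisfies
$\sum_m u(\cE_m)\leq L$. Hence, by H\"older's inequality,
\begin{equation}\label{eq:average}
\frac1M\sum_m w^m(\cE_m^c)^{\alpha}\,u(\cE_m)^{1-\beta}
\leq P_e^{\alpha}\,e^{-(1-\beta)R}
\qquad\text{whenever } 0\leq\alpha\leq\beta\leq1.
\end{equation}

\section{Preliminaries}\label{sec:prelim}
\subsection{The R\'enyi Divergence and Tilting}
\begin{definition}
For probability measures $w,q$ and $\alpha\in(0,1]$, let
$Z_\alpha(w,q)=\int w^\alpha q^{1-\alpha}$. For $\alpha<1$, the
\emph{R\'enyi divergence} is
$D_\alpha(w\|q)=\frac{1}{\alpha-1}\ln Z_\alpha(w,q)$. If $Z_\alpha(w,q)>0$, the
\emph{order $\alpha$ tilted measure} between $w$ and $q$ is
$w^\alpha q^{1-\alpha}/Z_\alpha(w,q)$.
\end{definition}
At order one, $Z_1(w,q)=1$ and the tilted measure is $w$. For product measures,
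$Z_\alpha$ is the product of the $Z_\alpha$'s of the factors, and the tilted
measure is the product of the tilted factors. The function $Z_\alpha(w,\cdot)$ is
concave and at most one, so $D_\alpha(w\|\cdot)$ is convex and non-negative.
We shall also use
\begin{align}
Z_\alpha(w,q')&\geq c^{1-\alpha}Z_\alpha(w,q)
\qquad\text{if } q'\geq cq \text{ and } c>0,\label{eq:monotone}\\
Z_\alpha(w,q)&\geq e^{-D_{1/2}(w\|q)}.\label{eq:half}
\end{align}
The first is immediate. The second is trivial for $\alpha=1$, and for $\alpha<1$
it follows from the Cauchy--Schwarz inequality
$Z_{1/2}^2\leq Z_\alpha Z_{1-\alpha}$.

The next lemma allows different coordinates to be tilted with different orders.
\begin{lemma}\label{lem:holder}
Let $0<\alpha\leq\beta\leq1$, and let $w$ and $u$ be finite products of
probability measures $w_i$ and $u_i$. For each $i$, let
$\eta_i\in\{\alpha,\beta\}$ satisfy $z_i=Z_{\eta_i}(w_i,u_i)>0$, and let $v_i$ be
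the order $\eta_i$ tilted measure between $w_i$ and $u_i$. Then
$v=\bigotimes_i v_i$ satisfies, for all events $A$ and $B$,
\[
v(A\cap B)\prod\nolimits_i z_i\leq w(A)^{\alpha}\,u(B)^{1-\beta}.
\]
\end{lemma}
\begin{proof}
Let $h_i=w_i$ if $\eta_i=\beta$ and $h_i=u_i$ otherwise, and let
$h=\bigotimes_i h_i$. Then
$v\prod_i z_i=w^{\alpha}u^{1-\beta}h^{\beta-\alpha}$. The three exponents are
non-negative and sum to one, and $h$ is a probability measure. Integrate over
$A\cap B$ and apply H\"older's inequality.
\end{proof}

\subsection{Augustin's Information Measures and the Sphere Packing Exponent}
\begin{definition}
For $\alpha\in(0,1)$, $p\in\cP(\cX)$, $\cA\subset\cP(\cX)$, and $R\geq0$, the
\emph{Augustin information}, the \emph{Augustin capacity}, and the \emph{SPE} are
\[
I_\alpha(p;W)=\inf_q\sum_x p(x)D_\alpha(W(x)\|q),\qquad
C_{\alpha,W,\cA}=\sup_{p\in\cA}I_\alpha(p;W),
\]
\[
E_{sp}(R,W,\cA)=\sup_{\alpha\in(0,1)}\tfrac{1-\alpha}{\alpha}
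\left(C_{\alpha,W,\cA}-R\right),
\]
where $q$ ranges over the probability measures on the output space. If $\cA$ is
the set of all $p$ with expected cost at most $\varrho$, we write $\varrho$ in
place of $\cA$.
\end{definition}

\begin{lemma}\label{lem:product}
For $\alpha\in(0,1)$ and $p_t\in\cP(\cX_t)$, we have
$\sum_t I_\alpha(p_t;W_t)\leq I_\alpha(\bigotimes_t p_t;W_{[1,n]})$.
\end{lemma}
Lemma \ref{lem:product} is known, with equality \cite{center}. It is needed only
for Theorem \ref{thm:cost}, and a direct proof is given in the Appendix.

\subsection{The Radius of a Code}
\begin{definition}
For $\alpha\in(0,1)$, the \emph{radius} of an encoder on $W_{[1,n]}$ is
$S_\alpha=\inf_q\max_m D_\alpha(w^m\|q)$, where $q$ ranges over the
\emph{product} probability measures.
\end{definition}

\begin{lemma}\label{lem:radius}
For every encoder and $\alpha\in(0,1)$, the radius is finite and there is a
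distribution $P$ on the messages such that
$S_\alpha\leq\sum_t I_\alpha(P_t;W_t)$, where $P_t$ is the law of $\Psi_t(m)$
under $P$.
\end{lemma}
\begin{proof}
We use the following form of the separation theorem \cite{fan}. If
$f_1,\dots,f_M$ are real-valued convex functions on a non-empty convex set $\cQ$
and $\max_m f_m\geq c$ on $\cQ$, then $\sum_m P(m)f_m\geq c$ on $\cQ$ for some
distribution $P$.

Let $f_m(q_1,\dots,q_n)=\sum_t D_\alpha(w^m_t\|q_t)$, and let $\cQ$ be the convex
set of tuples of probability measures at which every $f_m$ is finite. Given any
tuple and $\epsilon\in(0,1)$, replace each $q_t$ by
$(1-\epsilon)q_t+\frac{\epsilon}{M}\sum_m w^m_t$. By \eqref{eq:monotone}, the new
tuple lies in $\cQ$, and each $f_m$ grows by at most $-n\ln(1-\epsilon)$. In
particular $S_\alpha<\infty$. Taking $c=S_\alpha$ gives a $P$ such that
\[
S_\alpha\leq\sum_m P(m)f_m(q_1,\dots,q_n)
=\sum_t\sum_x P_t(x)D_\alpha(W_t(x)\|q_t)
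\]
on $\cQ$, and hence, letting $\epsilon\downarrow0$, for all tuples. Now minimize
over each $q_t$ separately.
\end{proof}

\section{Sphere Packing Bounds For Memoryless Channels}\label{sec:spb}
For $\cA\subset\cP(\cX)$, let $\cX_{\cA}^{(n)}$ be the set of letters that occur
in some word of length $n$ whose composition is in $\cA$.

\begin{assumption}\label{ass:convex}
There are $K>0$ and $n_0$ such that $I_{1/2}(p;W)\leq K\ln n$ for all $n\geq n_0$
and all $p\in\cP(\cX_{\cA}^{(n)})$.
\end{assumption}

\begin{theorem}\label{thm:convex}
Let $\cA$ be convex and satisfy Assumption \ref{ass:convex}. Let $\phi\in(0,1)$
and $\tau>(K+4)/\phi$. For all large enough $n$, every $(M,L)$ code on the length
$n$ stationary product of $W$ with $\Upsilon(\Psi(m))\in\cA$ for all $m$ and
\[
\ln\tfrac ML\geq nC_{\phi,W,\cA}+\tfrac{3}{1-\phi}
\]
satisfies
\[
P_e\geq n^{-\tau}e^{-nE_{sp}\left(\frac1n\ln\frac ML,\,W,\,\cA\right)}.
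\]
\end{theorem}

For the second theorem, fix channels $W_t$ with cost functions $\rho_t$ for
$t\geq1$, and a vector $\varrho\in\mathbb{R}_{\geq0}^d$.

\begin{assumption}\label{ass:cost}
There are $K>0$ and $n_0$ such that $C_{1/2,W_t,n\varrho}\leq K\ln n$ for all
$n\geq n_0$ and all $t\leq n$.
\end{assumption}

\begin{theorem}\label{thm:cost}
Let Assumption \ref{ass:cost} hold. Let $\phi\in(0,1)$ and $\tau>(K+4)/\phi$. For
all large enough $n$, every $(M,L)$ code on $W_{[1,n]}$ with
$\rho_{[1,n]}(\Psi(m))\leq n\varrho$ for all $m$ and
\[
\ln\tfrac ML\geq C_{\phi,W_{[1,n]},n\varrho}+\tfrac{3}{1-\phi}
\]
satisfies
\[
P_e\geq n^{-\tau}e^{-E_{sp}\left(\ln\frac ML,\,W_{[1,n]},\,n\varrho\right)}.
\]
\end{theorem}

Assumptions 1 and 2 of \cite{source} imply the two assumptions above, and
\cite[Thms.~1 and 2]{source} assert the same two bounds for some $\tau$. They
require $\ln\frac ML$ to exceed the same capacities, at an order
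$\alpha_0\in(0,1)$, by $(\ln\ln n)^{\varepsilon}\ln n$ and $\varepsilon(\ln n)^2$,
respectively, for some $\varepsilon>0$. Both margins eventually exceed
$3/(1-\alpha_0)$, so those theorems follow by setting $\phi=\alpha_0$. Two further
hypotheses of \cite{source} are not needed here: that the rate is at most the
capacity of some order $\alpha_1<1$, and that $n\varrho$ is an interior point of
the set of feasible cost constraints.

The main inequality is proved in \S\ref{sec:ht}. In \S\ref{sec:nonasymptotic} we
sum it over a grid of orders to get a non-asymptotic SPB for an arbitrary code.
The constraints enter only in \S\ref{sec:asymptotic}.

\subsection{An Impossibility Result For Hypothesis Testing}\label{sec:ht}
For product measures $q,q'$ with $n$ factors and $j,\ell\in\{1,\dots,n\}$, the
\emph{cyclic hybrid} $u_{j,\ell}$ is the product measure whose $t$th factor is
$q'_t$ for $t\in\{j+1,\dots,j+\ell\}$, read modulo $n$, and $q_t$ otherwise.

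\begin{lemma}\label{lem:hybrid}
Let $0<\alpha<\beta\leq1$ and $\zeta>0$. Let $w,q,q'$ be product probability
measures with $Z_\alpha(w_t,q_t)\geq\zeta$ and $Z_\beta(w_t,q'_t)\geq\zeta$ for
all $t$. Let $v$ be the order $\alpha$ tilted measure between $w$ and $q$, and
$v'$ the order $\beta$ tilted measure between $w$ and $q'$. Then every event
$\cE$ satisfies
\[
v'(\cE)-v(\cE)\leq
\frac{\sum_{j,\ell}w(\cE^c)^{\alpha}\,u_{j,\ell}(\cE)^{1-\beta}}
{\zeta\,\bigl[Z_\alpha(w,q)\wedge Z_\beta(w,q')\bigr]}.
\]
\end{lemma}
Thus, if the tilted measure moves from the rejection region of a test to its
acceptance region, the test cannot have small errors both under $w$ and under
all of the $n^2$ hybrids. The hybrids do not depend on $w$.

\begin{proof}
Write $z_t=Z_\alpha(w_t,q_t)$, $z'_t=Z_\beta(w_t,q'_t)$, $Z=\prod_t z_t$, and
$Z'=\prod_t z'_t$. Choose $j\in\{1,\dots,n\}$ minimizing
$\pi_j=\prod_{t\leq j}z'_t/z_t$. Starting from $v$, replace $v_t$ by $v'_t$ in
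the cyclic order $t=j+1,j+2,\dots$. Let $v^{(\ell)}$ be the measure after $\ell$
replacements, so that $v^{(0)}=v$ and $v^{(n)}=v'$. Let $Z^{(\ell)}$ be the
corresponding product of $z_t$'s and $z'_t$'s. For $1\leq\ell\leq n$ it equals
$Z\pi_{j+\ell}/\pi_j$ if $j+\ell\leq n$, and $Z'\pi_{j+\ell-n}/\pi_j$ otherwise.
Hence
\begin{equation}\label{eq:cycle}
Z^{(\ell)}\geq Z\wedge Z'.
\end{equation}

Let $t$ be the coordinate replaced at step $\ell$. Draw $Y\sim v^{(\ell)}$ and,
independently, $\widetilde Y_t\sim v_t$. Let $\widetilde Y$ be $Y$ with
$\widetilde Y_t$ in place of $Y_t$. Then $\widetilde Y\sim v^{(\ell-1)}$, so
\[
v^{(\ell)}(\cE)-v^{(\ell-1)}(\cE)\leq\Pr[\widetilde Y\notin\cE,\ Y\in\cE].
\]
The law of the $n+1$ variables $(Y,\widetilde Y_t)$ is of the form treated in
Lemma \ref{lem:holder}. It is tilted between $w\otimes w_t$ and
$u_{j,\ell}\otimes q_t$, and its normalizing constant is $Z^{(\ell)}z_t$. Under
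$w\otimes w_t$ the law of $\widetilde Y$ is $w$. Under $u_{j,\ell}\otimes q_t$ the
law of $Y$ is $u_{j,\ell}$. Therefore Lemma \ref{lem:holder} and
\eqref{eq:cycle} give
\[
\Pr[\widetilde Y\notin\cE,\ Y\in\cE]
\leq\frac{w(\cE^c)^{\alpha}\,u_{j,\ell}(\cE)^{1-\beta}}{Z^{(\ell)}z_t}
\leq\frac{w(\cE^c)^{\alpha}\,u_{j,\ell}(\cE)^{1-\beta}}{\zeta\,(Z\wedge Z')}.
\]
Sum over $\ell$, and add the non-negative terms for the other values of $j$.
\end{proof}

\subsection{A Non-asymptotic Sphere Packing Bound}\label{sec:nonasymptotic}
\begin{lemma}\label{lem:spb}
Consider an $(M,L)$ code on $W_{[1,n]}$, and let $\phi\in(0,1)$ and
$\gamma\geq0$. Suppose that $R\geq S_\phi+\frac{3}{1-\phi}$ and that there are
probability measures $r_1,\dots,r_n$ with $D_{1/2}(w^m_t\|r_t)\leq\gamma$ for all
$m$ and $t$. Then
\begin{equation}\label{eq:spb}
P_e\geq\left(\frac{\phi\,e^{-\gamma}}{66\,(4+\gamma)\,n^4}\right)^{1/\phi}e^{-E},
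\qquad\text{where}\quad
E=\sup_{\alpha\in[\phi,1)}\tfrac{1-\alpha}{\alpha}(S_\alpha-R).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The grid.}
Applying \eqref{eq:half} with $q=\bigotimes_t r_t$ gives
$(1-\alpha)S_\alpha\leq n\gamma$ for all $\alpha$. Hence $E\leq n\gamma/\phi$.
Letting $\alpha\uparrow1$ in the definition of $E$ shows that $E\geq0$. We may
assume that $(1-\phi)R\leq n\gamma+3$. Otherwise, increase $\phi$ until equality
holds. The hypothesis on $R$ is then still satisfied, and the right-hand side of
\eqref{eq:spb} has only increased. Set
\[
N=\lceil(1-\phi)(R+E)\rceil,\qquad \delta=\tfrac{1-\phi}{N},\qquad
\alpha_k=\phi+k\delta\quad(0\leq k\leq N).
\]
Then $\alpha_N=1$, $\delta(R+E)\leq1$, and
$N\leq n\gamma/\phi+4\leq(4+\gamma)n/\phi$.

\emph{The reference measures.}
For $k<N$, choose a product measure $\tilde q_k$ with
$\max_m D_{\alpha_k}(w^m\|\tilde q_k)\leq S_{\alpha_k}+1$, and let $q_k$ be the
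product of the measures
\[
q_{k,t}=\tfrac{n}{n+1}\tilde q_{k,t}+\tfrac{1}{n+1}r_t.
\]
Since $q_k\geq\tilde q_k/e$ and $q_{k,t}\geq r_t/(2n)$, the inequalities
\eqref{eq:monotone} and \eqref{eq:half} and the definition of $E$ give, for all
$m$ and $t$,
\begin{align}
Z_{\alpha_k}(w^m,q_k)&\geq e^{-2-(1-\alpha_k)S_{\alpha_k}}
\geq e^{-2-\alpha_kE-(1-\alpha_k)R},\label{eq:block}\\
Z_{\alpha_k}(w^m_t,q_{k,t})&\geq e^{-\gamma}/(2n).\label{eq:letter}
\end{align}
Let $q_N=\bigotimes_t r_t$. Because $Z_1=1$, the final bounds in
\eqref{eq:block} and \eqref{eq:letter} hold for $k=N$ too.

\emph{The telescoping sum.}
Let $v^m_k$ be the order $\alpha_k$ tilted measure between $w^m$ and $q_k$, and
let
\[
s_k=\tfrac1M\sum\nolimits_m v^m_k(\cE_m).
\]
Then $s_N=1-P_e$. Lemma \ref{lem:holder} gives
$v^m_0(\cE_m)\leq q_0(\cE_m)^{1-\phi}/Z_\phi(w^m,q_0)$. By \eqref{eq:average} and
the first inequality in \eqref{eq:block},
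\[
s_0\leq e^{2-(1-\phi)(R-S_\phi)}\leq e^{-1}.
\]
For $1\leq k\leq N$, apply Lemma \ref{lem:hybrid} to each message with
$(\alpha,q)=(\alpha_{k-1},q_{k-1})$ and $(\beta,q')=(\alpha_k,q_k)$. Bound the
denominator by \eqref{eq:block} and \eqref{eq:letter}. The $n^2$ hybrids are the
same for all messages, so \eqref{eq:average} applies to each of them, and
\begin{align*}
s_k-s_{k-1}
&\leq 2ne^{\gamma}\cdot e^{2+\alpha_kE+(1-\alpha_{k-1})R}
\cdot n^2P_e^{\alpha_{k-1}}e^{-(1-\alpha_k)R}\\
&=2n^3e^{\gamma+2+\delta(R+E)}\,(P_ee^{E})^{\alpha_{k-1}}
\ \leq\ 2n^3e^{\gamma+3}\,(P_ee^{E})^{\alpha_{k-1}}.
\end{align*}
If $P_ee^E\geq1$, then \eqref{eq:spb} holds. Otherwise $P_e$ and each
$(P_ee^E)^{\alpha_{k-1}}$ are at most $(P_ee^E)^{\phi}$. Summing over $k$ yields
\[
1-e^{-1}\leq P_e+s_N-s_0\leq\left(1+2Nn^3e^{\gamma+3}\right)(P_ee^E)^{\phi}.
\]
Since $(1+2e^3)/(1-e^{-1})<66$, we get
$(P_ee^E)^{\phi}\geq1/(66Nn^3e^{\gamma})$. The bound on $N$ now gives
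\eqref{eq:spb}.
\end{proof}

\subsection{The Composition Constrained and the Cost Constrained Codes}
\label{sec:asymptotic}
\begin{proof}[Proof of Theorems \ref{thm:convex} and \ref{thm:cost}]
Let $n\geq n_0$. We check the hypotheses of Lemma \ref{lem:spb}.

Fix $t$ and apply Lemma \ref{lem:radius} to the length one encoder $\Psi_t$. This
gives a distribution $p$ on the letters $\Psi_t(m)$ and a probability measure
$r_t$ with $\max_m D_{1/2}(w^m_t\|r_t)\leq I_{1/2}(p;W_t)+1$. In Theorem
\ref{thm:convex} these letters lie in $\cX^{(n)}_{\cA}$. In Theorem
\ref{thm:cost} each of them has cost at most $n\varrho$, because costs are
non-negative. In both cases $I_{1/2}(p;W_t)\leq K\ln n$, so we can take
$\gamma=K\ln n+1$.

Next fix $\alpha\in(0,1)$, and take the distribution $P$ that Lemma
\ref{lem:radius} provides for $\Psi$. In Theorem \ref{thm:convex}, the average
$\bar P=\frac1n\sum_tP_t=\sum_mP(m)\Upsilon(\Psi(m))$ lies in $\cA$ by convexity.
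Using one and the same $q$ in all $n$ infima, we get
\[
S_\alpha\leq\sum\nolimits_t I_\alpha(P_t;W)\leq nI_\alpha(\bar P;W)
\leq nC_{\alpha,W,\cA}.
\]
In Theorem \ref{thm:cost}, the expected cost of $\bigotimes_tP_t$ is
$\sum_mP(m)\rho_{[1,n]}(\Psi(m))\leq n\varrho$. By Lemma \ref{lem:product},
\[
S_\alpha\leq\sum\nolimits_t I_\alpha(P_t;W_t)
\leq I_\alpha\Bigl(\bigotimes\nolimits_tP_t;W_{[1,n]}\Bigr)
\leq C_{\alpha,W_{[1,n]},n\varrho}.
\]
In both cases it follows that $R\geq S_\phi+\frac3{1-\phi}$, and that $E$ is at
most the exponent stated in the theorem. The prefactor in \eqref{eq:spb} is
\[
\left(\frac{\phi}{66e\,(5+K\ln n)\,n^{K+4}}\right)^{1/\phi},
\]
which exceeds $n^{-\tau}$ for all large enough $n$.
\end{proof}

\section{An Example}\label{sec:example}
\begin{example}[Non-stationary Gaussian Channels]
Let $W_t(x)$ be Gaussian with mean $x$ and variance $\sigma_t^2\geq\sigma^2>0$,
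and let $\rho_t(x)=x^2$. Let $r_t$ be Gaussian with mean zero and variance
$\theta_t=\sigma_t^2+n\varrho$. Then
\[
D_{1/2}(W_t(x)\|r_t)=\frac{x^2}{2(\sigma_t^2+\theta_t)}
+\ln\frac{\sigma_t^2+\theta_t}{2\sigma_t\sqrt{\theta_t}}
\leq\frac{x^2}{2\theta_t}+\frac12\ln\Bigl(1+\frac{n\varrho}{\sigma^2}\Bigr).
\]
Hence Assumption \ref{ass:cost} holds for every $K>1/2$. For any fixed $n$ and any
code meeting the cost constraint, one can take
$\gamma=\frac12+\frac12\ln(1+n\varrho/\sigma^2)$ in Lemma \ref{lem:spb}.
\end{example}

\section{Discussion}\label{sec:discussion}
Augustin's method finds, for each message, an order at which the mean of the
tilted log-likelihood ratio matches the rate. Finding that order calls for
reference measures that vary continuously. Using it calls for a lower bound on
the probability that the ratio falls near its mean. The proof above follows the
tilted probability of the decoding set instead and never examines the ratio.
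The references at neighboring orders need not be close to each other, because
\eqref{eq:cycle} connects any two of them with no loss in the normalizing
constant. Approximate minimizers therefore suffice, and no center, Lagrange
multiplier, or averaged exponent is needed.

The power $\tau$ of the prefactor can be any number above $(K+4)/\phi$, whereas
the proofs in \cite{source} produce one above $80(K+1)/\phi$. It is nevertheless
not optimal. For the codes and channels they cover, the refined bounds of
\cite{altug,refined} are sharper, and we do not recover them.

\appendix[Omitted Proof]
The following proof is the tensorization argument via Minkowski's integral
inequality that is familiar from hypercontractivity \cite{beckner}.
\begin{proof}[Proof of Lemma \ref{lem:product}]
By induction it suffices to treat $n=2$. Let $\nu_t=\sum_xp_t(x)W_t(x)$, and let
$w_{t,x}$ be the density of $W_t(x)$ with respect to $\nu_t$ for $x$ in the support
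of $p_t$. Write $I_t=I_\alpha(p_t;W_t)$, which is finite by \eqref{eq:monotone}.
For a non-negative $\nu_t$-integrable $f$, the definition of $I_t$, applied to
the normalized $f$, gives
\begin{equation}\label{eq:homogeneous}
\sum_xp_t(x)\ln\int w_{t,x}^{\alpha}f^{1-\alpha}\,d\nu_t
\leq(1-\alpha)\Bigl(\ln\int f\,d\nu_t-I_t\Bigr).
\end{equation}
Both sides are $-\infty$ if $f$ vanishes almost everywhere.

Let $q$ be any probability measure on $\cY_1\times\cY_2$, and let $g$ be the
density of its absolutely continuous part with respect to $\nu_1\otimes\nu_2$.
Define
\[
f_{x_2}(y_1)=\Bigl(\int w_{2,x_2}(y_2)^{\alpha}g(y_1,y_2)^{1-\alpha}
\,\nu_2(dy_2)\Bigr)^{\frac{1}{1-\alpha}},\qquad
\bar g(y_2)=\int g(y_1,y_2)\,\nu_1(dy_1).
\]
The singular part of $q$ does not contribute to $Z_\alpha$, so
$Z_\alpha(W_{[1,2]}(x_1,x_2),q)=\int w_{1,x_1}^{\alpha}f_{x_2}^{1-\alpha}\,d\nu_1$.
Minkowski's integral inequality in $L^{1/(1-\alpha)}(\nu_1)$ gives
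\[
\Bigl(\int f_{x_2}\,d\nu_1\Bigr)^{1-\alpha}
\leq\int w_{2,x_2}^{\alpha}\,\bar g^{1-\alpha}\,d\nu_2\leq1.
\]
Apply \eqref{eq:homogeneous} first to $f_{x_2}$ and then to $\bar g$, whose
integral is at most one:
\begin{align*}
\sum_{x_1,x_2}p_1(x_1)p_2(x_2)\ln Z_\alpha(W_{[1,2]}(x_1,x_2),q)
&\leq-(1-\alpha)I_1
+\sum_{x_2}p_2(x_2)\ln\int w_{2,x_2}^{\alpha}\,\bar g^{1-\alpha}\,d\nu_2\\
&\leq-(1-\alpha)(I_1+I_2).
\end{align*}
Divide by $\alpha-1$ and take the infimum over $q$.
\end{proof}

\end{document}
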